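\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\expect}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\nsg}{\mathcal{S}}
\newcommand{\gens}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\OP}{O_{\mathbb{P}}}
\newcommand{\oP}{o_{\mathbb{P}}}

\begin{document}
\title{Sharp asymptotics and a limit law for random numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

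\begin{abstract}
Choose each integer in $\{1,\dots,M\}$ independently with probability $p$, and consider the semigroup that the chosen integers generate. Throughout the range $1/M\ll p\ll 1$, we give asymptotic formulas for its expected embedding dimension, genus, and Frobenius number, and we prove a central limit theorem for the logarithms of the last two. When $M=\infty$, the Frobenius number is asymptotic to $\frac{3}{2\pi^2}p^{-1}\log^2(1/p)$ and has Gaussian fluctuations of order $p^{-1}\log^{3/2}(1/p)$. This answers a question of Kravitz, Morales, and Schildkraut. We also determine the width of the transition from gaps to elements up to a factor of order $\log\log(1/p)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a set $A$ of positive integers, the \emph{numerical semigroup} $S=\langle A\rangle$ consists of all finite sums of elements of $A$, including $0$. The positive integers missing from $S$ are its \emph{gaps}, and $S$ is \emph{cofinite} (has finitely many gaps) exactly when $\gcd(A)=1$. The \emph{embedding dimension} $e(S)$ counts the minimal generators of $S$, the \emph{genus} $g(S)$ counts the gaps, and the \emph{Frobenius number} $F(S)$ is the largest gap. As in \cite{DOW}, we set $g(S)=F(S)=0$ if $S$ is not cofinite, and we do the same if $S$ has no gaps. Thus $g(S)\le F(S)$ always holds.

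The Frobenius number of a fixed number of large random generators is well understood \cite{AHH,Marklof,Strom}. De Loera, O'Neill, and Wilburne \cite{DOW} introduced the following \emph{ER-type model}, in which the number of generators is random and may grow:
\begin{enumerate}
\item fix $p\in(0,1)$ and a bound $M$, which we allow to be $\infty$;
\item form $\gens$ by keeping each positive integer $n\le M$ independently with probability $p$;
\item let $\nsg=\langle\gens\rangle$.
\end{enumerate}
We write $\nsg\sim S(M,p)$, and put $L=\log(1/p)$ throughout.

The main theorem of \cite{DOW} shows that $1/M$ is the threshold for cofiniteness, that the expectations of $e(\nsg)$, $g(\nsg)$, and $F(\nsg)$ tend to infinity when $1/M\ll p\ll1$, and that their limits as $M\to\infty$ with $p$ fixed lie between rational functions of $p$. These limits are the expectations for $M=\infty$ (Lemma~\ref{l:basic}). For $M=\infty$, Bogart and Morales \cite{BM} proved that $e(\nsg)$, $pg(\nsg)$, and $pF(\nsg)$ have expectation $O(L^3)$. Kravitz, Morales, and Schildkraut \cite{KMS} then showed that all three have order $L^2$, both in expectation and with high probability; see \cite{BK} for an analogue in higher dimensions. To our knowledge these are the best previous results. The first two questions in \cite[Section~4]{KMS} ask for the distribution of these invariants after centering and scaling, and for the sharpness of the transition from gaps to elements.

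In this paper, we find the asymptotic values of all three expectations for every $1/M\ll p\ll 1$, together with a limit law. To state the result, let
\[
f(x)=-\log(1-\ee^{-x}),\qquad \mu(x)=\frac{x}{\ee^x-1},\qquad I_\varphi(\beta)=p\int_0^M\varphi(\beta t)\,dt .
\]
The function $I_f+I_\mu$ decreases continuously from $\infty$ to $0$, so there is a unique $\beta_0>0$ with $I_f(\beta_0)+I_\mu(\beta_0)=L$. Define
\[
\tau=\frac{I_\mu(\beta_0)}{\beta_0},\qquad \sigma=\frac{\sqrt{I_{f^2}(\beta_0)}}{I_\mu(\beta_0)},\qquad Q=p^2M^4(1-p)^M,
\]
with $Q=0$ if $M=\infty$. Table~\ref{tb:values} evaluates $\tau$ and $\sigma$. Our main theorem is the following, in which $\cN$ is a standard normal variable.

\begin{thm}\label{t:main}
Let $\nsg\sim S(M,p)$, where $p\to0$ and $pM\to\infty$, and $M=\infty$ is allowed.
\begin{enumerate}[a)]
\item The expected values satisfy
\[
\expect{e(\nsg)}\sim\min\Big\{pM,\ \frac{3}{2\pi^2}L^2\Big\},\qquad
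\expect{g(\nsg)}\sim\tau+\frac{3}{8\pi^2}Q,\qquad
\expect{F(\nsg)}\sim\tau+\frac{3}{4\pi^2}Q .
\]
\item The pair $\sigma^{-1}\big(\log(g(\nsg)/\tau),\,\log(F(\nsg)/\tau)\big)$ converges in distribution to $(\cN,\cN)$.
\item If $M=\infty$, then
\[
\frac{\big(e(\nsg),\,pg(\nsg),\,pF(\nsg)\big)-\frac{3}{2\pi^2}L^2\,(1,1,1)}{L^{3/2}}
\longrightarrow\frac{3\sqrt{6\zeta(3)}}{\pi^3}\,(\cN,\cN,\cN)
\]
in distribution. Moreover, for every $\omega\to\infty$, with probability tending to $1$,
\[
\frac{L}{11p}\le F(\nsg)-g(\nsg)\le\omega\,\frac{L\log L}{p}.
\]
\end{enumerate}
\end{thm}

\begin{table}[tbp]
\centering
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{|l|c|c|}
\hline
Range & $\tau\sim$ & $\sigma^2\sim$\\
\hline
$1\ll pM\ll L$ & $pM^2\exp\Big(\dfrac{L}{pM}-2\Big)$ & $\dfrac{L^2}{(pM)^3}$\\
$pM/L\to c\in(0,\infty)$ & $\dfrac{c^2\int_0^u\mu}{u^2}\cdot\dfrac{L^2}{p}$ & $\dfrac{u\int_0^uf^2}{c\,(\int_0^u\mu)^2}\cdot\dfrac1L$\\
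$pM\gg L$ & $\dfrac{3}{2\pi^2}\cdot\dfrac{L^2}{p}$ & $\dfrac{24\zeta(3)}{\pi^2}\cdot\dfrac1L$\\[6pt]
\hline
\end{tabular}
\medskip
\caption{Values of $\tau$ and $\sigma^2$. In the second row, $u>0$ solves $\int_0^u(f+\mu)=u/c$. The last row is exact when $M=\infty$.}
\label{tb:values}
\end{table}

The theorem reveals three further thresholds above $pM=1$. The ratio $F(\nsg)/\tau$ tends to $1$ in probability exactly when $pM\gg L^{2/3}$. Its expectation tends to $1$ exactly when $pM-L-2\log L\to+\infty$; below this point, the expectation is dominated by the rare semigroups with two generators. Finally, $\expect{e(\nsg)}$ saturates at $pM=\frac{3}{2\pi^2}L^2$. Part~(c) answers the first question of \cite{KMS}, and answers the second up to a factor of order $\log L$, which we have not been able to remove.

Part~(b) holds because $\nsg$ fills up almost as soon as there are enough factorizations to occupy every residue class modulo its smallest generator. We count factorizations in Section~\ref{sec:count}, show that they cover the residue classes in Section~\ref{sec:cover}, and deduce the limit law in Section~\ref{sec:law}. Parts~(a) and~(c) are completed in Sections~\ref{sec:expect} and~\ref{sec:window}.

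Several ideas come from earlier work. Covering residues by sums of random generators is the strategy of \cite{BM,KMS}. The division into blocks, and the use of a partition count for the lower bound, are from \cite{KMS}. The upper bound there uses only subset sums; to reach the correct constant we use all factorizations. Hermon and Olesker-Taylor \cite{HO} proved that a comparable lattice point count governs distances in random abelian Cayley graphs. Geometric multiplicities are a standard device for partitions \cite{Fristedt}, Lemma~\ref{l:square} goes back to Erd\H os and R\'enyi \cite{ER}, and Section~\ref{sec:window} uses an averaging argument of Zhai \cite{Zhai}.

\section{Background}\label{sec:background}

This section fixes notation and collects the standard facts we need. Unless stated otherwise, limits are taken along a sequence with $p\to0$ and $pM\to\infty$, and we pass to subsequences when dividing into cases. We write $a\ll b$ if $a/b\to0$, and $a\asymp b$ if $a/b$ lies between positive constants. An event holds \emph{a.a.s.} if its probability tends to $1$. We write $X=\OP(a)$ if $X/a$ is bounded in probability, and $X=\oP(a)$ if $X/a\to0$ in probability. The symbol $\expect{X;\mathcal E}$ means $\expect{X1_{\mathcal E}}$, and $\Phi$ is the distribution function of $\cN$. We abbreviate $e(\nsg)$, $g(\nsg)$, $F(\nsg)$ to $e$, $g$, $F$.

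The \emph{Berry--Esseen theorem} \cite[Section~XVI.5]{Feller} states that if $U$ is a sum of independent variables, with total variance $B>0$ and with third absolute central moments summing to $\rho$, then
\[
\big|\mathbb P\big[U\le\expect{U}+z\sqrt B\,\big]-\Phi(z)\big|\le6\rho B^{-3/2}\qquad\text{for all }z.
\]
It extends to infinite sums converging in $L^2$ by taking limits.

Let $\Pi$ be a Poisson process on $(0,M]$ of rate $\lambda=-\log(1-p)=p+O(p^2)$. The set $\{\lceil t\rceil:t\in\Pi\}$ has the law of $\gens$, and we take it to be $\gens$. By Campbell's theorem \cite[Section~3.2]{Kingman}, for integrable $\varphi\ge0$ the sum $\sum_{t\in\Pi}\varphi(\beta t)$ has characteristic function
\begin{equation}\label{eq:campbell}
\theta\longmapsto\exp\Big(\lambda\int_0^M\big(\ee^{i\theta\varphi(\beta t)}-1\big)\,dt\Big).
\end{equation}
Its mean is $(\lambda/p)I_\varphi(\beta)$ and its variance is $(\lambda/p)I_{\varphi^2}(\beta)$. The smallest generator $m=\min\gens$ satisfies $\prob{m=j}=p(1-p)^{j-1}$ for $j\le M$. Hence $pm$ and $1/(pm)$ are both $\OP(1)$.

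If $S$ is cofinite and $0<m\in S$, the \emph{Ap\'ery set} consists of the least element of $S$ in each class modulo $m$. When $S$ has a gap, this set has maximum $F(S)+m$ and average $g(S)+(m-1)/2$ \cite[Chapter~1]{RG}. Every class contains a sum of fewer than $m$ generators, so
\begin{equation}\label{eq:crude}
F(\langle A\rangle)\le M^2\qquad\text{whenever }A\subset[M]=\{1,\dots,M\}.
\end{equation}

We couple the models for different $M$ by writing $\gens=\gens_\infty\cap[M]$, where $\nsg_\infty=\langle\gens_\infty\rangle\sim S(\infty,p)$. Let $M^*$ be the least $t$ with $\gcd(\gens_\infty\cap[t])=1$.

\begin{lm}\label{l:basic}
\begin{enumerate}[(a)]
\item The semigroup $\nsg$ is cofinite a.a.s.
\item We have $F\le(M^*)^2$, and $\prob{M^*>t}\le t\ee^{-pt/2}$ for integers $t\ge2$.
\item For fixed $p$, the expectations of $e$, $g$, $F$ converge as $M\to\infty$ to their values for $M=\infty$.
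\end{enumerate}
\end{lm}

\begin{proof}
If $M<M^*$ then $F=0$, and otherwise we apply \eqref{eq:crude} to $\gens_\infty\cap[M^*]$. If $M^*>t$, then for some $q\in[2,t]$ the set $\gens_\infty$ omits every non-multiple of $q$ in $[t]$. There are at least $t/2$ non-multiples, which proves~(b), and also~(a) for $M=\infty$. For finite $M$, a uniform $j$-subset of $[M]$ consists of multiples of $q$ with probability at most $q^{-j}$. So it has a common divisor with probability at most $\zeta(j)-1$, and (a) follows since $|\gens|\to\infty$ in probability. For~(c), almost surely $\nsg=\nsg_\infty$ for all large $M$. Dominated convergence applies to $g$ and $F$ by~(b), and monotone convergence applies to $e$.
\end{proof}

\section{Counting factorizations}\label{sec:count}

In this section, we estimate the number of factorizations below a given level (Lemma~\ref{l:count}) and show that the estimate has Gaussian fluctuations (Lemma~\ref{l:clt}). Besides $f$ and $\mu$, we use $v(x)=x^2\ee^x/(\ee^x-1)^2$. All three functions are positive and decreasing, with $\mu,v\le1$ and $f(x)\le\log(1+1/x)$.

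For a finite or countable list $\cW=(w_i)$ of positive reals, let $N_\cW(n)$ count the finitely supported vectors $x$ of nonnegative integers with $x\cdot w=\sum_ix_iw_i\le n$.

\begin{lm}\label{l:count}
Fix $\beta>0$. Let $Y_\cW=\sum_if(\beta w_i)$, $E=\sum_i\mu(\beta w_i)$, and $B=\sum_iv(\beta w_i)$, and suppose that they are finite.
\begin{enumerate}[(a)]
\item For every $n$, we have $N_\cW(n)\le\exp(Y_\cW+\beta n)$.
\item For every $c>0$ there is $b=b(c)>0$ with the following property. If $B\ge b^2$, $|\beta n-E|\le c\sqrt B$, and $\sum_i\ee^{-\beta w_i/2}\le cB$, then $N_\cW(n)\ge B^{-1/2}\exp(Y_\cW+\beta n-b)$.
\end{enumerate}
\end{lm}

\begin{proof}
Let the $X_i$ be independent, with $\prob{X_i=j}=(1-\ee^{-\beta w_i})\ee^{-j\beta w_i}$ for $j\ge0$. Then
\[
\prob{X=x}=\exp(-Y_\cW-\beta\,x\cdot w)
\]
for every finitely supported $x$. Summing over the $x$ with $x\cdot w\le n$ gives~(a).

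The variable $U=\beta X\cdot w$ has mean $E$ and variance $B$. With $y=\beta w_i$, its $i$th summand has third absolute central moment $O\big(y^3\ee^{-y}(1-\ee^{-y})^{-3}\big)=O(\ee^{-y/2})$. So for $0<b\le\sqrt B$, the Berry--Esseen theorem gives
\[
\prob{\beta n-b<U\le\beta n}\ge\frac{b\,\Phi'(c+1)-O(c)}{\sqrt B}.
\]
Choose $b$ so that the numerator is at least $1$. Each vector in this event has probability at most $\exp(-Y_\cW-\beta n+b)$, which proves~(b).
\end{proof}

\begin{notation}\label{n:scales}
For $\beta>0$, put
\[
Y=\sum_{t\in\Pi}f(\beta t),\qquad R=\min\{M,1/\beta\},\qquad K=pR,\qquad\ell=1+\log\frac1{\beta R}\ge 1.
\]
Informally, $K$ is the number of generators that matter, and $\ell$ is the entropy each contributes.
\end{notation}

Every element of $\nsg\cap[0,n]$ has the form $\sum_{t\in\Pi}x_t\lceil t\rceil$ with $\sum x_tt\le n$. Lemma~\ref{l:count}(a) therefore shows that
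\begin{equation}\label{eq:lower}
Y+\beta n\le L\quad\Longrightarrow\quad|\nsg\cap[0,n]|\le1/p.
\end{equation}
In that case $\nsg$ has at least $n-1/p$ gaps in $[0,n]$.

\begin{lm}\label{l:orders}
Uniformly in $p$, $M$, and $\beta$, we have $I_{f^j}(\beta)\asymp K\ell^j$ for $j=1,2,3$, and $I_\varphi(\beta)\asymp K$ for each $\varphi\in\{\mu,\mu^2,v,v^2,\ee^{-x/2}\}$. At $\beta=\beta_0$,
\[
K\asymp\min\{pM,L\},\qquad\ell\asymp L/K,\qquad\tau\asymp K^2\ee^\ell/p,\qquad\sigma\asymp\ell/\sqrt K,
\]
and the formulas in Table~\ref{tb:values} hold.
\end{lm}

\begin{proof}
With $u=\beta M$, we have $I_\varphi(\beta)=(p/\beta)\int_0^u\varphi$. On $(0,1]$, we have $f(x)\asymp1+\log(1/x)$, and the other listed functions are $\asymp1$. All of them decay exponentially. This gives the first sentence.

At $\beta_0$ we obtain $K\ell\asymp L$. Also $K\le pM$, and either $K=pM$ or $\ell=1$. This gives the orders of $K$ and $\ell$. Those of $\tau$ and $\sigma$ follow, using $1/\beta=K\ee^{\ell-1}/p$.

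The equation defining $\beta_0$ reads $(pM/u)\int_0^u(f+\mu)=L$ for finite $M$, which gives the second row of the table. If $pM\ll L$, then $u\to0$. As $f(x)=\log(1/x)+O(x)$ and $\mu(x)=1+O(x)$, we get
\[
\log(1/u)=L/(pM)-2+o(1),\qquad I_\mu\sim pM,\qquad I_{f^2}\sim pM\log^2(1/u),
\]
which gives the first row. If $pM\gg L$, then $u\to\infty$. The last row now follows from $\int_0^\infty f=\int_0^\infty\mu=\pi^2/6$ and $\int_0^\infty f^2=2\zeta(3)$.
\end{proof}

In particular, when $M=\infty$,
\begin{equation}\label{eq:infinite}
\beta_0=\frac{\pi^2p}{3L},\qquad\beta_0\tau=I_f(\beta_0)=I_\mu(\beta_0)=\frac L2,\qquad Y=\frac L2+\OP(\sqrt L)\ \text{ at }\beta=\beta_0 .
\end{equation}

\begin{lm}\label{l:clt}
Fix $s\in\mathbb R$, let $n=\tau\ee^{s\sigma}$, and define $\beta$ by $I_\mu(\beta)=\beta n$. Then $K$ and $\ell$ are asymptotic to their values at $\beta_0$, and
\[
\frac{Y+\beta n-L}{\sqrt{I_{f^2}(\beta)}}\longrightarrow\cN+s\qquad\text{in distribution.}
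\]
\end{lm}

\begin{proof}
Write $n(\gamma)=I_\mu(\gamma)/\gamma$. This function decreases from $\infty$ to $0$, so $\beta$ is well defined. Let $K_0$ and $\ell_0$ be the values at $\beta_0$, so that $K_0\to\infty$. Since $I_\mu$ is decreasing,
\[
|\log(\beta/\beta_0)|\le|\log(n/\tau)|=|s|\sigma=o(\ell_0).
\]

We claim that $K$, $\ell$, $I_\mu$, and $I_{f^2}$ are asymptotic to their values at $\beta_0$, uniformly for $\gamma$ between $\beta_0$ and $\beta$. If $\ell_0$ is bounded, then $\gamma/\beta_0\to1$. The claim follows because, for $\varphi\in\{\mu,f^2\}$, the function $I_\varphi(\gamma)$ decreases while $\gamma I_\varphi(\gamma)$ is nondecreasing. If $\ell_0\to\infty$, then $\log(1/(\gamma M))\sim\ell_0$. Hence $K=pM$, $I_\mu\sim pM$, and $I_{f^2}\sim pM\ell_0^2$, and the claim follows again.

Let $H(\gamma)=I_f(\gamma)+\gamma n(\gamma)$, so that $H(\beta_0)=L$. Since $I_f'(\gamma)=-n(\gamma)$, we have $dH=\gamma\,dn=I_\mu\,d\log n$. Integrating from $\beta_0$ to $\beta$ gives
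\[
H(\beta)-L=(1+o(1))\,I_\mu(\beta_0)\,s\sigma=(s+o(1))\sqrt{I_{f^2}(\beta)}.
\]
Now $Y+\beta n$ has mean $H(\beta)+O(pL)$ and variance $(1+O(p))I_{f^2}(\beta)$. It is asymptotically normal by Taylor expansion in \eqref{eq:campbell}, because $I_{f^3}/I_{f^2}^{3/2}=O(K^{-1/2})\to0$.
\end{proof}

\section{Covering the residue classes}\label{sec:cover}

The goal of this section is Proposition~\ref{p:upper}, an approximate converse to \eqref{eq:lower}. We first show that $m$ factorizations reach a sizable fraction of the classes modulo $m$, and then that a few more generators reach the rest. Let $d(m)$ denote the number of divisors of $m$.

\begin{lm}\label{l:collide}
Let $(w_i)$ be positive reals, and suppose that the set $\cX$ of nonnegative integer vectors with $x\cdot w\le n$ is finite, with $|\cX|\ge m$. Let the $a_i$ be independent and uniform in $\ZZ/m\ZZ$. For every $z\ge1$, with probability at least $1-1/z$,
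\[
|\{x\cdot a:x\in\cX\}|\ge\frac{m}{4z\,d(m)}.
\]
\end{lm}

\begin{proof}
Discard the weights exceeding $n$. We may assume that some remain, and that $w_1$ is the least. For distinct $x,y\in\cX$, let $q$ be the greatest common divisor of $m$ and the coordinates of $x-y$. Then $\prob{x\cdot a=y\cdot a}=q/m$. Moreover $qw_1\le n$, since some coordinate of $x$ or $y$ is at least $q$.

Suppose $qw_1\le n$. We claim that each congruence class of vectors modulo $q$ contains at most $3|\cX|/q$ members of $\cX$. This is clear for $q=1$. For $q\ge2$, put $q'=\lfloor q/2\rfloor\ge q/3$. For $y\in\cX$ in the given class and $0\le j<q'$, form the vector
\[
q'\lfloor y/q\rfloor+(j,0,0,\dots),
\]
where the floor is taken coordinatewise. Its weight is at most $n/2+qw_1/2\le n$, so it lies in $\cX$, and it determines $(y,j)$. This proves the claim.

The number $C$ of pairs $(x,y)\in\cX^2$ with $x\cdot a=y\cdot a$ therefore satisfies
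\[
\expect{C}\le|\cX|+\sum_{q\mid m}\frac qm\cdot\frac{3|\cX|^2}{q}\le\frac{4d(m)|\cX|^2}{m}.
\]
By the Cauchy--Schwarz inequality, $x\cdot a$ takes at least $|\cX|^2/C$ values. Markov's inequality completes the proof.
\end{proof}

\begin{lm}\label{l:square}
There is an absolute constant $C_1$ with the following property. Let $T\subset\ZZ/m\ZZ$ have density at least $\eta>0$, and let $b_1,\dots,b_r$ be independent and uniform in $\ZZ/m\ZZ$, where $r\ge C_1(\log(2/\eta)+\log\log3m)$. Then $T+\{0,b_1\}+\dots+\{0,b_r\}=\ZZ/m\ZZ$ with probability $1-O(1/r)$.
\end{lm}

\begin{proof}
Add the sets $\{0,b_i\}$ one at a time. Let $\delta$ and $\delta'$ be the densities of the uncovered set before and after a step. Conditionally on the past, $\expect{\delta'}=\delta^2$, and $0\le\delta-\delta'\le1-\delta$.

If $\delta>1/2$, call the step successful when $1-\delta'\ge\frac54(1-\delta)$. The ratio $(\delta-\delta')/(1-\delta)$ lies in $[0,1]$ and has mean $\delta>1/2$, so success has probability at least $1/3$. If $\delta\le1/2$, call the step successful when $\delta'\le\delta^{3/2}$. By Markov's inequality this has probability at least $1-2^{-1/2}>1/4$.

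After $O(\log(2/\eta))$ successes we have $\delta\le1/2$. After $O(\log\log3m)$ more we have $\delta<1/m$, that is, $\delta=0$. The number of successes stochastically dominates a binomial variable with parameters $r$ and $1/4$, so it is at least $r/8$ with probability $1-O(1/r)$.
\end{proof}

\begin{prop}\label{p:upper}
There is an absolute constant $C_0$ with the following property. Let $\beta$ be deterministic with $L^{1/3}\le K=O(L)$, let $\omega\to\infty$, and let $n$ be a random variable with $\beta n=I_\mu(\beta)+\OP(\sqrt K)$. Then a.a.s.
\[
Y+\beta n\ge L+\omega\ell\log L\quad\Longrightarrow\quad F\le n+C_0R\log L .
\]
\end{prop}

\begin{proof}
Let $m=\min\gens$ and $r=\lfloor C_0\log L\rfloor$. A.a.s.\ we have $2\le m\le\min\{R/4,\sqrt L/p\}$, and $\Pi$ has exactly one point in $(0,m]$. Since $\prob{m=j}\le p$,
\[
\mathbb E\big[d(m);\,m\le\sqrt L/p\big]\le p\sum_{j\le\sqrt L/p}d(j)=O(L^{3/2}),
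\]
so also $d(m)\le L^2$ a.a.s.

Given $m$, the points of $\Pi$ in $(m,M]$ form a Poisson process. Call $(jm,(j+1)m]$ a \emph{block} if $j\ge1$ and $(j+1)m\le M$. List the points lying in blocks as $t_1,t_2,\dots$, going from left to right through the blocks and in uniformly random order within each block. Let $w_i$ be the right endpoint of the block containing $t_i$, and let $a_i=\lceil t_i\rceil\le w_i$. Conditionally on $m$ and the numbers of points in the blocks, the $w_i$ are fixed, and the $a_i$ are independent and uniform modulo $m$.

Given $m\le R/4$, the number of $i$ with $R/2<w_i\le R$ is Poisson with mean at least $K/4$, so a.a.s.\ it exceeds $r$. Reserve the first $r$ such indices, and let $\cW$ be the list of all the other $w_i$. Let $n^*$ be the least number with $N_\cW(n^*)\ge m$. The reserved indices, $\cW$, and $n^*$ depend only on the data on which we condition.

By Lemma~\ref{l:collide} with $z=L$, a.a.s.\ the sums $x\cdot a$ over unreserved indices with $x\cdot w\le n^*$ occupy at least $m/(4L^3)$ classes modulo $m$. If $C_0$ is large enough, then by Lemma~\ref{l:square}, adding subset sums of the reserved $a_i$ reaches every class a.a.s. The resulting elements of $\nsg$ are at most $n^*+rR$. Hence
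\begin{equation}\label{eq:nstar}
F\le n^*+rR\qquad\text{a.a.s.}
\end{equation}

It remains to compare $n^*$ with $n$. For $\varphi\in\{f,\mu,v\}$, put $\tilde\varphi(t)=\varphi(\beta t)1_{t\le M}$, a nonincreasing function. We have $t_i\le w_i\le t_i+m$, and a point $t>m$ lying in no block has $t+m>M$. Thus a.a.s.
\[
0\le\sum_{t\in\Pi}\varphi(\beta t)-\sum_{w\in\cW}\varphi(\beta w)\le\varphi(\beta m/2)+r\varphi(\beta R/2)+\sum_{t\in\Pi,\ t>m}\big(\tilde\varphi(t)-\tilde\varphi(t+m)\big).
\]
Given $m$, the last sum has mean $\lambda\int_m^{2m}\tilde\varphi\le\lambda m\,\varphi(\beta m)$. Since $1/(\beta m)=K\ee^{\ell-1}/(pm)$, we have $f(\beta m/2)=\OP(\ell+\log L)$, while $f(\beta R/2)=O(\ell)$. So the displayed difference is $\OP(\ell\log L)$ for $\varphi=f$, and is $\OP(\log L)=\oP(\sqrt K)$ for $\varphi\in\{\mu,v\}$.

Combine this with Lemma~\ref{l:orders} and the inequalities of Chebyshev and Markov. In the notation of Lemma~\ref{l:count}, we find that $Y_\cW=Y-\OP(\ell\log L)$ and
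\[
E=I_\mu(\beta)+\OP(\sqrt K),\qquad B=(1+\oP(1))I_v(\beta),\qquad\sum_{w\in\cW}\ee^{-\beta w/2}=\OP(K),
\]
where $I_v(\beta)\asymp K$. By taking $c$ large, we can make the hypotheses of Lemma~\ref{l:count}(b) hold with limiting probability as close to $1$ as we wish. Therefore
\[
\log N_\cW(n)\ge Y+\beta n-\OP(\ell\log L).
\]
As $\log m=L+\OP(1)$, a.a.s.\ the inequality $Y+\beta n\ge L+\omega\ell\log L$ forces $N_\cW(n)\ge m$, that is, $n^*\le n$. Now apply \eqref{eq:nstar}.
\end{proof}

We close the section with a cruder estimate that needs only a few generators. It will also control the rare events that affect the expected values.

\begin{lm}\label{l:fourier}
Let $r\ge2$ and $h\ge8$ be integers with $(r+1)^2\le M<\infty$, and let $A$ be a uniform $(r+1)$-subset of $[M]$. Then $P=\prob{F(\langle A\rangle)>2rhM}$ satisfies
\begin{enumerate}[(a)]
\item $P\le12rM/h^2$;
\item $P\le2M(3/h)^r+O\big((4/5)^rh^{-2}\big)$ if $r\ge5$, with an absolute implied constant.
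\end{enumerate}
\end{lm}

\begin{proof}
Independent uniform elements $m,b_1,\dots,b_r$ of $[M]$ are distinct with probability at least $1/2$. We may therefore work with them at the cost of a factor of $2$. Condition on $m$, and put
\[
\psi(\theta)=\Big|\frac1h\sum_{x=0}^{h-1}\ee^{2\pi ix\theta}\Big|^2,\qquad W=\sum_{\xi=1}^{m-1}\prod_{i=1}^r\psi(\xi b_i/m).
\]
If the $x_i$ and $y_i$ are independent and uniform in $\{0,\dots,h-1\}$, then by Fourier inversion $\sum_i(h+x_i-y_i)b_i$ lies in any given class modulo $m$ with probability at least $(1-W)/m$. So $W<1$ implies $F\le2rhM$. Let $\mathcal G$ be the event that $\gcd(m,b_1,\dots,b_r)=1$. Since $F=0$ outside $\mathcal G$, it suffices to bound $\expect{W;\mathcal G}$.

Fix $\xi$, let $q\ge2$ be the denominator of $\xi/m$ in lowest terms, and put
\[
\alpha=\expect{\psi(\xi b_1/m);\,q\nmid b_1},\qquad\gamma=\expect{\psi(\xi b_1/m)}\le1/q+\alpha .
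\]
Each class modulo $q$ contains $b_1$ with probability at most $2/q$, so $\alpha\le(2/q)\sum_{j=1}^{q-1}\psi(j/q)$. If $q\ge h$, this sum is at most $q/h$ by Parseval's identity. If $q<h$, it is at most $h^{-2}\sum_{j=1}^{q-1}\sin^{-2}(\pi j/q)\le q^2/(3h^2)$. With $q'=\min\{q,h\}$, we obtain
\[
\alpha\le2q'/h^2,\qquad\gamma\le\min\{3/q',3/4\}.
\]
On $\mathcal G$, some $b_i$ is not divisible by $q$. Hence $\xi$ contributes at most $\min\{r\alpha\gamma^{r-1},\gamma^r\}$ to $\expect{W;\mathcal G}$.

Since $r\alpha\gamma^{r-1}\le6r/h^2$, part~(a) follows. For~(b), the $\xi$ with $q\ge h$ contribute at most $M(3/h)^r$ in total. Each $q<h$ arises from at most $q$ values of $\xi$, so the others contribute at most
\[
\sum_{q\ge2}q\cdot r\cdot\frac{2q}{h^2}\Big(\frac3q\Big)^4\Big(\frac34\Big)^{r-5}=O\big((4/5)^rh^{-2}\big).\qedhere
\]
\end{proof}

\section{Distribution of the genus and Frobenius number}\label{sec:law}

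We now combine the two preceding sections to obtain the limit law.

\begin{thm}\label{t:law}
The pair $\sigma^{-1}(\log(g/\tau),\log(F/\tau))$ converges in distribution to $(\cN,\cN)$.
\end{thm}

\begin{proof}
We show that for all real $s'<s<s''$,
\begin{equation}\label{eq:sandwich}
\limsup\mathbb P\big[g\le\tau\ee^{s'\sigma}\big]\le\Phi(s)\le\liminf\mathbb P\big[F\le\tau\ee^{s''\sigma}\big].
\end{equation}
Since $g\le F$, it then follows that each coordinate converges in distribution to $\cN$. The nonnegative difference of their arctangents has mean tending to $0$, so the coordinates differ by $\oP(1)$, which gives the theorem.

Take $n$ and $\beta$ as in Lemma~\ref{l:clt}. The event $Y+\beta n\le L$ has probability tending to $1-\Phi(s)$. On this event, $g\ge n-1/p$ whenever $\nsg$ is cofinite, by \eqref{eq:lower}. We have $n\asymp K/\beta\ge K^2/p$ and $\sigma\asymp\ell/\sqrt K$, so $n-1/p=n\ee^{o(\sigma)}$. Together with Lemma~\ref{l:basic}(a), this proves the first inequality in \eqref{eq:sandwich}.

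For the second, suppose first that $pM\ge\sqrt L$. Then Proposition~\ref{p:upper} applies with $\omega=\log L$. Since $\ell\log^2L\ll\ell\sqrt K\asymp\sqrt{I_{f^2}(\beta)}$, Lemma~\ref{l:clt} shows that $Y+\beta n\ge L+\omega\ell\log L$ with probability tending to $\Phi(s)$. On this event, a.a.s.
\[
F\le n+C_0R\log L=n\big(1+O(K^{-1}\log L)\big)=n\ee^{o(\sigma)},
\]
as required.

Now suppose that $k=pM\le\sqrt L$. Write $|\gens|=r+1=k+\Xi\sqrt k$, so that $\Xi\to\cN$ in distribution. Conditionally on $r$, apply Lemma~\ref{l:fourier}(b) with $h=\lceil6M^{1/r}\rceil$. It shows that $F\le14rM^{1+1/r}$ a.a.s. Since $\log M=L+\log k$,
\[
\log F\le\log(kM)+\frac Lk-\frac{L}{k^{3/2}}\,\Xi+\OP\Big(1+\frac L{k^2}\Big).
\]
By Table~\ref{tb:values}, $\log\tau=\log(kM)+L/k+O(1)$ and $\sigma\sim L/k^{3/2}\to\infty$. Thus $\log(F/\tau)\le\sigma(-\Xi+\oP(1))$, which completes the proof.
\end{proof}

\section{Expected values}\label{sec:expect}

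In this section, we compute the three expectations (Theorems~\ref{t:expect} and~\ref{t:embdim}). Coprime $a,b\ge2$ generate a semigroup with Frobenius number $ab-a-b$ and genus $(a-1)(b-1)/2$ \cite[Chapter~1]{RG}. By M\"obius inversion, the sum of $ab$ over coprime pairs $a<b\le M$ is asymptotic to $\frac{3}{4\pi^2}M^4$. Hence, for finite $M$,
\begin{equation}\label{eq:pairs}
\expect{F;|\gens|=2}\sim\frac{3}{4\pi^2}Q,\qquad\expect{g;|\gens|=2}\sim\frac{3}{8\pi^2}Q .
\end{equation}
When $|\gens|\le1$, both $F$ and $g$ vanish. The next lemma shows that no other rare event matters.

\begin{lm}\label{l:tail}
There is an absolute constant $C$ such that, if $pM\le20L$, then
\[
\expect{F;\ |\gens|\ge3,\ F>CL^2/p}=o(Q+L^2/p).
\]
\end{lm}

\begin{proof}
For small $p$ we have $\ee^L\le M\le\ee^{2L}$. Condition on $|\gens|=j=r+1$, and consider three ranges.

Suppose $3\le j\le L/100$. Lemma~\ref{l:fourier}(a) with $h=\lceil M^{2/3}\rceil$, together with \eqref{eq:crude}, bounds the conditional expectation of $F$ by $O(LM^{5/3})$. This range has probability at most
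\[
(1-p)^M\sum_{j\le L/100}\frac{(21L)^j}{j!}\le(1-p)^M(2100\,\ee)^{L/100}\le(1-p)^MM^{1/10}.
\]
Its contribution is therefore $o(M^2(1-p)^M)=o(Q)$.

Suppose $L/100<j\le100L$. Fix an absolute integer constant $h_0\ge8$ so large that $M(3/h_0)^{r-2}\to0$ throughout this range. By Lemma~\ref{l:fourier}(b), the conditional probability that $F>2rhM$ is $o(h^{-2})$, uniformly over integers $h\ge h_0$. Summing over $h$, the conditional expectation of $F1_{F>2rh_0M}$ is $o(rM)=o(L^2/p)$. Moreover, $2rh_0M\le CL^2/p$ with $C=4000h_0$.

Finally, $\prob{|\gens|>100L}\le(\ee/5)^{100L}\le\ee^{-60L}$, so this range contributes $o(1)$ by \eqref{eq:crude}.
\end{proof}

\begin{thm}\label{t:expect}
We have $\expect{g}\sim\tau+\frac{3}{8\pi^2}Q$ and $\expect{F}\sim\tau+\frac{3}{4\pi^2}Q$.
\end{thm}

\begin{proof}
Suppose $pM\le L/2$. Then $Q\ge M^{3/2-o(1)}$, whereas $\tau+L^2/p\le M^{1+o(1)}$ by Lemma~\ref{l:orders}. The claim follows from \eqref{eq:pairs}, Lemma~\ref{l:tail}, and $g\le F$.

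Suppose instead that $pM>L/2$. Then $\tau\asymp L^2/p$ and $\sigma\to0$, so $g/\tau$ and $F/\tau$ tend to $1$ in probability by Theorem~\ref{t:law}. Enlarge $C$ so that $CL^2/p\ge2\tau$, and let $\mathcal E$ be the event that $|\gens|\ge3$ and $F\le CL^2/p$. This event holds a.a.s., so bounded convergence gives $\expect{g;\mathcal E}\sim\expect{F;\mathcal E}\sim\tau$. If $pM\le20L$, then \eqref{eq:pairs} and Lemma~\ref{l:tail} finish the proof.

If $pM>20L$, then $Q=o(1)$, and it remains to show that $\expect{F;F>CL^2/p}=o(L^2/p)$. Let $M_0=\lfloor20L/p\rfloor$ and $F_0=F(\langle\gens\cap[M_0]\rangle)$. If $M^*\le M_0$, then $F\le F_0$. By Lemma~\ref{l:basic}(b),
\[
\expect{F;F>CL^2/p}\le\expect{F_0;F_0>CL^2/p}+\sum_{t\ge M_0}(t+1)^2\,t\,\ee^{-pt/2}.
\]
The first term is $o(L^2/p)$, by \eqref{eq:pairs} and Lemma~\ref{l:tail} applied with $M_0$ in place of $M$. The second is $O(L^3p^6)$.
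\end{proof}

\begin{thm}\label{t:embdim}
We have $\expect{e}\sim\min\{pM,\frac{3}{2\pi^2}L^2\}$. If $M=\infty$, then $e=pg+\OP(L)$.
\end{thm}

\begin{proof}
Let $\xi_n$ be the indicator of $n\in\gens_\infty$, and let $J_n$ be the indicator of $n\notin\langle\gens_\infty\cap[n-1]\rangle$. Let $g_M$ count the gaps of $\nsg_\infty$ that are at most $M$. Then
\[
e=\sum_{n\le M}J_n\xi_n,\qquad g_M=\sum_{n\le M}J_n(1-\xi_n).
\]
Since $J_n$ depends only on $\xi_1,\dots,\xi_{n-1}$, we have $(1-p)\expect{e}=p\,\expect{g_M}$, as observed in \cite{DOW}.

Put $\tau_\infty=\frac{3}{2\pi^2}L^2/p$. Theorem~\ref{t:expect} for $\nsg_\infty$ gives $\expect{g_M}\le\min\{M,(1+o(1))\tau_\infty\}$. Conversely, fix $\delta\in(0,1)$ and let $n=\min\{M,(1-\delta)\tau_\infty\}\gg1/p$. For $\nsg_\infty$, \eqref{eq:infinite} shows that $Y+\beta_0n\le L$ a.a.s. Then $g_M\ge n-1/p$ by \eqref{eq:lower}. Letting $\delta\to0$ proves the first claim.

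For $M=\infty$, the sum $(1-p)e-pg=\sum_nJ_n(\xi_n-p)$ has orthogonal terms. Its second moment is
\[
p(1-p)\sum_n\expect{J_n}=(1-p)\expect{e}=O(L^2).
\]
As $pe=\oP(1)$, the second claim follows.
\end{proof}

\section{The transition from gaps to elements}\label{sec:window}

In this last section we take $M=\infty$. We show that $\nsg$ passes from almost empty to full within a window much shorter than the fluctuations of its location. Note that $F+1-g$ is the number of elements of $\nsg$ below $F$.

\begin{thm}\label{t:window}
Let $M=\infty$ and $\omega\to\infty$. Then a.a.s.\ $\nsg$ has at most $1/p$ elements below $F-\omega p^{-1}L\log L$, and
\[
\frac{L}{11p}\le F-g\le\omega\,\frac{L\log L}{p}.
\]
\end{thm}

\begin{proof}
We may assume $\omega\le\log L$. Take $\beta=\beta_0$, so that $R=1/\beta=3L/(\pi^2p)$ and $\ell=1$. Put $T=(L-Y)/\beta$ and $n=T+\omega R\log L$. By \eqref{eq:infinite}, $\beta n=I_\mu(\beta)+\OP(\sqrt L)$. Proposition~\ref{p:upper} therefore gives $F\le T+2\omega R\log L$ a.a.s. By \eqref{eq:lower}, we have $|\nsg\cap[0,T]|\le1/p$ and $g\ge T-1/p$. Since $6/\pi^2<1$, the first claim and the upper bound follow.

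For the lower bound, list $\gens$ as $m=a_1<a_2<\cdots$. For each element of the Ap\'ery set with respect to $m$, choose the lexicographically least nonnegative integer vector $x$ for which $x\cdot a$ equals that element. Let $\cD$ be the set of these $m$ vectors. If $x\in\cD$ and $0\le y\le x$ coordinatewise, then $y\in\cD$. Indeed, a vector $y'$ giving a smaller element of the class of $y\cdot a$, or the same element with $y'$ lexicographically smaller, would yield an improvement $x-y+y'$ on $x$.

Let bars denote averages over $\cD$, and put
\[
\Delta=F+m-\overline{x\cdot a}=F-g+(m+1)/2 .
\]
Fix $i$. A line in the $i$th coordinate direction that meets $\cD$ does so in a segment $0\le x_i\le z$. On this segment $a_i(z-x_i)\le F+m-x\cdot a$, and $z-x_i$ has the same average as $x_i$. Averaging over all such segments, as in \cite{Zhai}, gives $a_i\overline{x_i}\le\Delta$.

Set $\theta_i=2\beta a_i$ if $a_i\le1/\beta$, and $\theta_i=\beta a_i$ otherwise. The number $\nu$ of indices of the first kind is $(1+\oP(1))3L/\pi^2$. By Jensen's inequality,
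\[
m\exp\Big(-\sum_i\theta_i\overline{x_i}\Big)\le\sum_{x\in\cD}\ee^{-\theta\cdot x}\le\exp\Big(\sum_if(\theta_i)\Big).
\]
We have $\sum_if(\beta a_i)\le Y$, and $f(y)-f(2y)=\log(1+\ee^{-y})>0.31$ for $0<y\le1$. Hence
\[
\log m\le\beta\,\overline{x\cdot a}+Y+\nu(\beta\Delta-0.31).
\]
Here $\log m=L+\OP(1)$. Both $Y$ and $\beta\,\overline{x\cdot a}=\beta g+\oP(1)$ equal $L/2+\oP(L)$, by \eqref{eq:infinite} and Theorem~\ref{t:law}. It follows that $\beta\Delta\ge0.31-\oP(1)$. Since $\beta m=\oP(1)$ and $0.93/\pi^2>1/11$, the lower bound holds a.a.s.
\end{proof}

\begin{remark}\label{r:wilf}
Wilf's conjecture asserts that $e\cdot(F+1-g)\ge F+1$ for every cofinite numerical semigroup with at least one gap. For $M=\infty$, Theorems~\ref{t:law} and~\ref{t:embdim} give $e/F=(1+\oP(1))p$. By Theorem~\ref{t:window}, a.a.s.\ the left side then exceeds the right by a factor of at least $L/12$.
\end{remark}

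\begin{remark}\label{r:open}
The exact order of $F-g$ remains open. If the number of factorizations of a given integer behaved like a Poisson variable far into its lower tail, one would expect $F-g\sim\frac{3}{\pi^2}p^{-1}L\log L$. This is only a heuristic. We also caution that the asymptotics set in slowly. At $p=0.001$ the main term $\frac{3}{2\pi^2}L^2$ is about $7.3$, whereas the experiments in \cite{DOW} give $\expect{e}$ between $15$ and $17$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part~(a) is Theorems~\ref{t:expect} and~\ref{t:embdim}, and part~(b) is Theorem~\ref{t:law}. When $M=\infty$, we have $\sigma\to0$, $p\tau=\frac{3}{2\pi^2}L^2$, and $p\tau\sigma=3\sqrt{6\zeta(3)}\,\pi^{-3}L^{3/2}$. Part~(c) therefore follows from part~(b) and Theorems~\ref{t:embdim} and~\ref{t:window}.
\end{proof}

\end{document}
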